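# Schwarz preconditioners for arbitrary diffusion coefficients with a nearly minimal coarse space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral coarse spaces make the condition number of a domain decomposition method independent of the diffusion coefficient, but their dimension can be comparable to that of the whole interface. We show that both quantities can be controlled at once. For every positive scalar coefficient there is a two-level Schwarz method with subdomains of at most $(H/h)^d$ nodes, condition number $O(\log^2(H/h))$ and coarse dimension $O(H^{-d}\log^2(H/h))$. We prove that the subdomains must depend on the coefficient, and that the result fails for arbitrary tensor coefficients. The proof rests on a general theorem: the inverse of every grounded graph Laplacian is approximated, within a factor $O(\log^2 n)$, by $\Phi\Phi^T$ with $O(\log^2 n)$ nonzeros in each row of $\Phi$. Everything is computable in nearly linear time.

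## 1. Introduction

### 1.1 The question

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded polyhedral domain with a shape-regular, quasi-uniform simplicial mesh of size $h$ having $n$ interior nodes. Identify the continuous piecewise linear functions that vanish on $\partial\Omega$ with $\mathbb R^n$. For a positive integrable coefficient $\rho$, put
$$a(u,v)=\int_\Omega\rho\,\nabla u\cdot\nabla v=v^TAu,\qquad a(u)=a(u,u).$$
Constants $c,C>0$ depend only on $d$ and on the regularity of the mesh, never on $\rho$.

For a subspace $W$, let $B_W$ be the exact solver on $W$, so that $B_WA$ is the $a$-orthogonal projection onto $W$. A *subdomain* is a nonempty set $\omega$ of interior nodes, and $B_\omega$ is the exact solver on the vectors supported in $\omega$. A two-level additive Schwarz preconditioner with coarse space $V_0$ is
$$B=\theta_0B_{V_0}+\sum_{j\ge1}\theta_jB_{\omega_j},\qquad \theta_j>0. \tag{1}$$
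The *multiplicity* of a family of sets, or of vectors, is the largest number of members that contain, or are nonzero at, one node. Families may have repeated members.

Suppose the subdomains have at most $m=(H/h)^d$ nodes. For constant $\rho$, a coarse space of dimension about $n/m$, which is of order $H^{-d}$, gives a well-conditioned method. Is this possible for every $\rho$?

### 1.2 Previous results

**Small coarse spaces, restricted coefficients.** Classical substructuring gives $\kappa\le C(1+\log(H/h))^2$ with $O(H^{-d})$ coarse functions when $\rho$ is constant on each subdomain [2]. Extensions require hypotheses such as quasi-monotonicity [3, 4]. Recent small coarse spaces still carry no guarantee for general coefficients [10].

**Arbitrary coefficients, uncontrolled coarse spaces.** Spectral coarse spaces [5, 6, 7], surveyed in [9], bound $\kappa$ for every $\rho$. The NOSAS method of Yu, Dryja and Sarkis [1] is of this type and has $\kappa=O(H/h)$. For two-valued coefficients they show that its small local eigenvalues count the floating high-conductivity islands that touch the interface. There can be on the order of $(H/h)^{d-1}$ such islands per subdomain. Adapting the partition of unity reduces the dimension in favourable geometries [8]. At polylogarithmic condition number, the only dimension bound known to me for all $\rho$ is the size of the interface, $O(n/m^{1/d})$.

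**Multilevel and graph methods.** The BPX preconditioner [11] is not robust for general jumps [12]. Aggregation gives robust two-level bounds at a constant coarsening ratio [13, 14]. Laplacian solvers run in nearly linear time for all weights [15, 16, 17] and apply to finite elements [19]. They represent $A^{-1}$ through recursion, elimination or products of many sparse matrices (see also [18]), rather than through a stable splitting into local subspaces.

### 1.3 New results

**Theorem 1 (two-level method).** For every $\rho$ and every integer $2\le m\le n$, there are connected subdomains $\omega_j$ and a coarse space $V_0$ with the following properties.

1. Each subdomain has at most $m$ nodes, and the multiplicity is at most $C\log^2m$.
2. $V_0$ is spanned by at most $C(n/m)\log^2m$ nonnegative vectors. Each is supported on at most $m$ nodes, and their multiplicity is at most $C\log^2m$.
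3. The preconditioner $B=B_{V_0}+(\log m)^{-2}\sum_jB_{\omega_j}$ satisfies $\kappa(BA)\le C\log^2m$.

Thus the classical bound $C(1+\log(H/h))^2$ is attainable with no hypothesis on the contrast or geometry of $\rho$, using a coarse space of essentially the classical size.

Theorem 1 follows from a result about graphs. A *network* is a connected simple graph on $V\cup\{o\}$, with $|V|=n\ge1$, with $\mu$ edges and with weights $w_{xy}>0$. For $u\in\mathbb R^V$, set $u(o)=0$ and
$$a(u)=u^TAu=\sum_{xy}w_{xy}(u(x)-u(y))^2.$$
These $A$ are exactly the symmetric positive definite, diagonally dominant matrices with nonpositive off-diagonal entries. Put
$$\Lambda=\lceil\log_2(2n(n+1))\rceil .$$

**Theorem 2 (a stable splitting for every network).** Every network has a family $\mathcal F$ of nonnegative vectors, with connected supports and multiplicity at most $2\Lambda^2$, such that
$$\frac1{4200}\,A^{-1}\ \preceq\ \sum_{\varphi\in\mathcal F}\frac{\varphi\varphi^T}{a(\varphi)}\ \preceq\ 4\Lambda^2A^{-1}. \tag{2}$$

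The middle matrix has the form of a diagonally scaled BPX preconditioner. Its "levels" shrink geometrically, since at most $2\Lambda^2n/m$ members have $m$ or more nonzeros, but they need not be nested. It is also an explicit sparse approximate inverse $\Phi\Phi^T$. In the language of network flows, $\Phi^T$ is an $\ell_2$ counterpart of the column-sparse cost approximators known for $\ell_1$ and $\ell_\infty$ [20].

**Theorem 3 (construction).** Work in exact real arithmetic, with elementary functions and Gaussian samples at unit cost, and let $0<\delta\le1/2$. The family in Theorem 2 can be computed, with failure probability at most $\delta$, in expected time $O(\mu\Lambda^6\log(n/\delta))$. For the subdomains and coarse vectors of Theorem 1, the expected time is $O(n\log^6m\,\log(n/\delta))$.

The algorithm calls no other linear solver. It relaxes random test vectors, forms algebraic distances from them, and builds new correction spaces. This is the strategy of bootstrap and adaptive algebraic multigrid [29, 30, 31]. To my knowledge, no method of that kind was previously proved to run in nearly linear time on all networks.

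For the lower bounds, take $\Omega=(0,1)^d$ with the standard triangulation of a uniform cubic grid.

**Theorem 4 (sharpness).** Let $\kappa_0\ge1$ be arbitrary.

(a) *The subdomains must depend on $\rho$.* Fix subdomains of size at most $m$ and multiplicity at most $s$, where $ms^{d-1}\le cn$. There is a two-valued $\rho$ for which every method (1) with these subdomains and $\kappa(BA)\le\kappa_0$ has
$$\dim V_0\ge cn/(ms^{d-1})^{1/d}.$$

(b) *Theorem 1 fails for tensors.* Let $d=2$ and $m\le cn$. There is a symmetric positive definite tensor coefficient for which every method (1) with $|\omega_j|\le m$ and $\kappa(BA)\le\kappa_0$ has $\dim V_0\ge cn/\sqrt m$.

(c) *The dimension in Theorem 1 is optimal up to logarithms.* For $\rho\equiv1$, every method (1) with subdomain size at most $m$ and multiplicity at most $s$ satisfies
$$\kappa(BA)\ge \frac cs\Big(\frac{n}{m(1+\dim V_0)}\Big)^{2/d}.$$

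(d) *The multiplicity in Theorem 2 must grow.* Consider the unweighted path $o,1,\dots,n$. If $\Phi$ has at most $s$ nonzeros per row and $\kappa=\kappa(\Phi\Phi^TA)$, then $n<(\pi(s+1)\sqrt{2s\kappa})^{s+1}$. So polylogarithmic $\kappa$ forces $s=\Omega(\log n/\log\log n)$.

The harmonic extensions of all interface nodes always form a sufficient coarse space. Hence, up to logarithms, the worst-case coarse dimension is as follows.

| Coefficient | Subdomains | Coarse dimension |
|---|---|---|
| arbitrary scalar | fixed in advance | $H^{-d}(H/h)^{d-1}$ |
| arbitrary scalar | adapted to $\rho$ | $H^{-d}$ |
| arbitrary tensor, $d=2$ | adapted to $\rho$ | $H^{-2}(H/h)$ |

The results are asymptotic and the constants are not optimized. I do not claim a faster running time than the best Laplacian solvers, or a solution of the linear-cost multigrid problem [21, Problem 2.3].

### 1.4 Method

We first construct a sparse splitting that is stable *on average* over any prescribed set of test vectors. The test vectors define a metric on the nodes, as in spectral partitioning [28]. The splitting comes from the random ordering of [22, 23], averaged over all radii in the spirit of [24]. Matrix multiplicative weights [26] then turn average stability into worst-case stability in $\Lambda$ rounds. Räcke [27] used a scalar version of this passage from distances to a worst-case guarantee.

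## 2. Two standard facts

**Lemma 5.** Let $W_j$ be finitely many subspaces.

(i) If they span the whole space and $B=\sum\theta_jB_{W_j}$ with $\theta_j>0$, then
$$u^TB^{-1}u=\min\Big\{\sum\theta_j^{-1}a(u_j):\ u=\sum u_j,\ u_j\in W_j\Big\}.$$

(ii) Suppose their supports have multiplicity at most $s$. Let $\gamma=2$ for networks and $\gamma=d+1$ for finite elements. Then
$$a\Big(\sum u_j\Big)\le\gamma s\sum a(u_j)\quad(u_j\in W_j),\qquad \sum B_{W_j}\preceq\gamma sA^{-1}.$$

*Proof.* Part (i) is the additive Schwarz lemma [2, Chapter 2]. For (ii), at most $\gamma s$ of the $u_j$ are nonzero on any edge or element, so Cauchy–Schwarz gives the first inequality. The second follows from the first and the identity $f^TB_Wf=\max_{v\in W}(2f^Tv-a(v))$. ∎

For $W=\operatorname{span}\{\varphi\}$ we have $B_W=\varphi\varphi^T/a(\varphi)$.

## 3. A sparse expansion on any finite metric space

**Lemma 6.** Let $\operatorname{dist}$ be a metric on $V\cup\{o\}$, with $|V|=n$. There are functions $\psi_{pq}\ge0$ that vanish at $o$, indexed by $p\in V$ and $q\in V\cup\{o\}$ with $q\ne p$, such that:

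(i) at each point, at most $2\Lambda$ of them are nonzero;

(ii) $\operatorname{dist}(p,q)\,|\psi_{pq}(x)-\psi_{pq}(y)|\le\frac6{\ln2}\operatorname{dist}(x,y)$ for all $x,y$;

(iii) every $u$ with $u(o)=0$ satisfies $u=\sum_{p,q}(u(p)-u(q))\,\psi_{pq}$.

*Proof.* Put $o$ first, followed by the points of $V$ in uniformly random order. Let $D_p(x)$ be the distance from $x$ to the set of points that precede $p$, with $D_o=\infty$. For $r>0$, let $c_r(x)$ be the first point within distance $r$ of $x$. Then
$$c_r(x)=p\iff \operatorname{dist}(x,p)\le r<D_p(x). \tag{3}$$
The values of $r\mapsto c_r(x)$ form the *list* $\mathcal L(x)=\{p:\operatorname{dist}(x,p)<D_p(x)\}$.

*The lists are short.* Fix $x\in V$, and enumerate $V$ as $v_1,\dots,v_n$ by nondecreasing distance from $x$. If $v_i\in\mathcal L(x)$, then $v_i$ precedes all of $v_1,\dots,v_{i-1}$. These record events of a random permutation are independent and have probabilities $1/i$. The number $Z$ of them that occur satisfies
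$$\mathbb E\,2^Z=\prod_{i=1}^n(1+1/i)=n+1.$$
Hence $\Pr(Z\ge\Lambda)\le 1/(2n)$. With probability at least $1/2$, every list therefore has at most $\Lambda$ elements, including $o$. Fix such an order and define
$$\psi_{pq}(x)=\frac1{\ln2}\int_0^\infty\mathbf 1\{c_r(x)=p,\ c_{2r}(x)=q\}\,\frac{dr}r .$$
Since $c_r(o)=o$ for all $r$, we have $\psi_{pq}(o)=0$.

*Proof of (i).* By (3), the step function $r\mapsto c_r(x)$ has at most $\Lambda-1$ jumps. So the pair $(c_r(x),c_{2r}(x))$ takes at most $2\Lambda-1$ values.

*Proof of (ii).* By (3), the indicator equals one exactly when $\alpha(x)\le r<\beta(x)$, where
$$\alpha(x)=\max\{\operatorname{dist}(x,p),\tfrac12\operatorname{dist}(x,q)\},\qquad \beta(x)=\min\{D_p(x),\tfrac12D_q(x)\}.$$
Both functions are finite and 1-Lipschitz. The triangle inequality gives $\alpha\ge\operatorname{dist}(p,q)/3$. Now
$$\psi_{pq}=\log_2\max\{\alpha,\beta\}-\log_2\alpha,$$
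and each of the two terms has Lipschitz constant at most $3/(\operatorname{dist}(p,q)\ln2)$.

*Proof of (iii).* The function $g(r)=u(c_r(x))$ equals $u(x)$ for small $r$ and vanishes for large $r$. For small $\epsilon>0$, a change of variables gives
$$\int_0^\infty(g(r)-g(2r))\frac{dr}r=\int_\epsilon^{2\epsilon}g(r)\frac{dr}r=u(x)\ln2 .$$
Split the left side according to the value $(p,q)$ of $(c_r(x),c_{2r}(x))$. Pairs with $p=q$ contribute nothing, and $p=o$ forces $q=o$. The remaining pairs give (iii). ∎

## 4. Proof of Theorem 2

### 4.1 Stability on average

Let $F$ be a matrix with rows $F(x)$, $x\in V$, and put $F(o)=0$. Its columns are the test vectors. Their total energy is
$$\mathcal E(F)=\operatorname{tr}(F^TAF)=\sum_{xy}w_{xy}|F(x)-F(y)|^2 .$$
Call positive edge lengths $\ell_{xy}$ *admissible for $F$* if
$$\ell_{xy}\ge|F(x)-F(y)|\ \text{ on every edge},\qquad \sum_{xy}w_{xy}\ell_{xy}^2\le6\,\mathcal E(F)+e^{-\Lambda}.$$
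Such lengths always exist. The slack is there for the algorithm of Section 5.

Given positive lengths $\ell$, apply Lemma 6 to their shortest-path metric, discard the zero functions, and put
$$B[\ell]=\sum_{p,q}\frac{\psi_{pq}\psi_{pq}^T}{a(\psi_{pq})}.$$

**Proposition 7.** We have $0\prec B[\ell]\preceq4\Lambda A^{-1}$. If $\ell$ is admissible for $F$, then
$$\operatorname{tr}\big(F^TB[\ell]^{-1}F\big)\le300\Lambda\,\big(6\,\mathcal E(F)+e^{-\Lambda}\big). \tag{4}$$

*Proof.* The $\psi_{pq}$ span $\mathbb R^V$ by Lemma 6(iii), so $B[\ell]\succ0$. The upper bound is Lemma 5(ii).

Admissibility and the triangle inequality give $|F(p)-F(q)|\le\operatorname{dist}(p,q)$. Apply Lemma 5(i) to each column of $F$, using the expansion in Lemma 6(iii), and sum:
$$\operatorname{tr}(F^TB[\ell]^{-1}F)\le\sum_{p,q}|F(p)-F(q)|^2a(\psi_{pq})
\le\sum_{xy}w_{xy}\sum_{p,q}\operatorname{dist}(p,q)^2(\psi_{pq}(x)-\psi_{pq}(y))^2 .$$
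The inner sum has at most $4\Lambda$ nonzero terms. Each is at most $(6/\ln2)^2\ell_{xy}^2\le75\,\ell_{xy}^2$. This proves (4). ∎

### 4.2 From average to worst case

Put $\eta=2100\Lambda$. We construct $B_1,\dots,B_\Lambda$ in turn. Given $B_1,\dots,B_j$, set
$$S_j=\eta A^{1/2}(B_1+\dots+B_j)A^{1/2},\qquad t_j=\operatorname{tr}e^{-S_j},$$
so that $S_0=0$ and $t_0=n$. Choose any matrix $F_j$ with
$$F_jF_j^T=A^{-1/2}e^{-S_j}A^{-1/2}. \tag{5}$$
Then $\mathcal E(F_j)=t_j$. Choose lengths $\ell$ admissible for $F_j$, and let $B_{j+1}=B[\ell]$.

Write $T=S_{j+1}-S_j\succ0$. We use the Golden–Thompson inequality, $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$ for symmetric $X,Y$, then the bound $e^{-y}\le1/(ey)$ for $y>0$, and then (4):
$$t_{j+1}\le\operatorname{tr}(e^{-S_j}e^{-T})\le\frac1e\operatorname{tr}(e^{-S_j}T^{-1})
=\frac{\operatorname{tr}(F_j^TB_{j+1}^{-1}F_j)}{e\eta}\le\frac{6t_j+e^{-\Lambda}}{7e}.$$
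Since $e^{-\Lambda}\le ne^{-j}$ for $j\le\Lambda$, induction gives $t_j\le ne^{-j}$ for $0\le j\le\Lambda$. Therefore
$$\lambda_{\min}(S_\Lambda)\ge\Lambda-\ln n\ge\Lambda/2,$$
which says that $B_1+\dots+B_\Lambda\succeq A^{-1}/4200$.

Collect the functions from all $\Lambda$ rounds. Their multiplicity is at most $2\Lambda^2$. Replace each function by its restrictions to the connected components of its support, and call the resulting family $\mathcal F$. The restrictions of one function are $a$-orthogonal, so the sum of their projections dominates the projection onto the original function. The lower bound in (2) is thus preserved. The multiplicity is unchanged, and Lemma 5(ii) gives the upper bound. ∎

By Lemma 5(i), the lower bound in (2) means that every $u$ has an expansion
$$u=\sum_{\varphi\in\mathcal F}c_\varphi\varphi,\qquad \sum_{\varphi}a(c_\varphi\varphi)\le4200\,a(u). \tag{6}$$

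## 5. The algorithm for networks

### 5.1 Computing $B[\ell]$

The lists are computed by Cohen's algorithm [25]. Process the points $p$ in order, maintaining the labels $D_p(x)$. Run Dijkstra's algorithm from $p$, entering a vertex only when its label improves.

This finds every $x$ with $p\in\mathcal L(x)$. Indeed, if $y$ lies on a shortest path from $p$ to such an $x$, then
$$D_p(y)\ge D_p(x)-\operatorname{dist}(x,y)>\operatorname{dist}(y,p).$$
Restart with a new order if some list exceeds length $\Lambda$. The expected number of attempts is at most two, and each attempt scans each edge $O(\Lambda)$ times.

The values $\psi_{pq}(x)$ are read off from the list of $x$ and its distances. The energies are accumulated edge by edge. The expected cost is $O(\mu\Lambda^2)$, and applying $B[\ell]$ to a vector costs $O(n\Lambda)$.

### 5.2 Lengths from a few random test vectors

Put $\varepsilon=(18\mu e^\Lambda)^{-1/2}$, and let $\|\cdot\|$ be the spectral norm.

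**Lemma 8.** Suppose $\|A^{1/2}(F-\widetilde F)\|\le\varepsilon$. Let $u_i=\widetilde Fg_i$, where $g_1,\dots,g_k$ are independent standard Gaussian vectors. With probability at least $1-2\mu e^{-k/32}$, the lengths
$$\ell_{xy}=\Big(\frac2k\sum_{i=1}^k(u_i(x)-u_i(y))^2\Big)^{1/2}+\frac{\varepsilon}{\sqrt{w_{xy}}}$$
are admissible for $F$.

*Proof.* Use the tail bound $\Pr(|\chi_k^2/k-1|>1/2)\le2e^{-k/32}$. With the stated probability, on every edge the first term of $\ell_{xy}$ lies between $1$ and $\sqrt3$ times $|\widetilde F(x)-\widetilde F(y)|$.

For every unit vector $g$ we have $a((F-\widetilde F)g)\le\varepsilon^2$. Hence $F(x)-F(y)$ and $\widetilde F(x)-\widetilde F(y)$ differ by at most $\varepsilon/\sqrt{w_{xy}}$ in norm. It follows that
$$|F(x)-F(y)|\le\ell_{xy}\le\sqrt3\,|F(x)-F(y)|+3\varepsilon/\sqrt{w_{xy}} .$$
Squaring and summing gives $\sum w_{xy}\ell_{xy}^2\le6\mathcal E(F)+18\mu\varepsilon^2$. ∎

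We will use the lemma $3\Lambda$ times, with fresh Gaussian vectors each time. Taking $k=O(\log(n/\delta))$ makes the total failure probability at most $\delta$.

### 5.3 First stage: bootstrapping a solver

Take a maximum-weight spanning tree, with network matrix $A_{\rm tree}\preceq A$. For a vector $g$ indexed by tree edges, let $(G_0g)(x)$ be the sum of $g_f/\sqrt{w_f}$ over the edges $f$ of the tree path from $x$ to $o$. Then
$$G_0G_0^T=A_{\rm tree}^{-1}\succeq A^{-1}.$$
For an edge $xy$, every edge on the tree path from $x$ to $y$ has weight at least $w_{xy}$. Hence $\mathcal E(G_0)\le n\mu$.

Let $\nu=4200\Lambda^2$. For $j=1,\dots,2\Lambda$, obtain lengths $\ell$ from Lemma 8 with $F=\widetilde F=G_{j-1}$, and put
$$B_j'=B[\ell],\qquad G_j=\Big(I-\frac{B_j'A}{4\Lambda}\Big)^{\nu}G_{j-1}.$$
The matrices $G_j$ are never formed. They are only applied to vectors.

The eigenvalues of $A^{1/2}B_j'A^{1/2}/(4\Lambda)$ lie in $(0,1]$, where $(1-y)^{2\nu}\le1/(2e\nu y)$. By (4),
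$$\mathcal E(G_j)\le\frac{2\Lambda}{e\nu}\operatorname{tr}\big(G_{j-1}^T(B_j')^{-1}G_{j-1}\big)\le\frac{6\mathcal E(G_{j-1})+e^{-\Lambda}}{7e}.$$
Since $n\le\mu$ and $e^\Lambda\ge4\mu$, we obtain
$$\mathcal E(G_{2\Lambda})\le\max\{n\mu e^{-2\Lambda},e^{-\Lambda-1}\}\le1/16 .$$
Write $G_{2\Lambda}=EG_0$, where $E$ is the product of all the relaxation matrices. Because $G_0G_0^T\succeq A^{-1}$,
$$\|A^{1/2}EA^{-1/2}\|^2\le\operatorname{tr}(AEA^{-1}E^T)\le\mathcal E(G_{2\Lambda})\le1/16. \tag{7}$$

Define a *sweep* for $Au=b$ to consist of $\nu$ steps
$$u\leftarrow u+(4\Lambda)^{-1}B_j'(b-Au)$$
for each $j=1,\dots,2\Lambda$ in turn. A sweep costs $O(\mu\Lambda^4)$ and multiplies the error by $E$. Starting from zero, $r$ sweeps apply the matrix $(I-E^r)A^{-1}$ to $b$. The first stage costs $O(k\mu\Lambda^5)$ in total.

### 5.4 Second stage: implementing Section 4.2

Let $M$ be the weighted edge-by-vertex incidence matrix, so that $A=M^TM$. Put $Y_j=\frac\eta2(B_1+\dots+B_j)A$. Then $F_j=e^{-Y_j}A^{-1}M^T$ satisfies (5). Approximate it by
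$$\widetilde F_j=p(Y_j)(I-E^r)A^{-1}M^T,$$
where $p$ is a Taylor polynomial of $e^{-y}$ at zero.

We have $A^{1/2}Y_jA^{-1/2}=S_j/2$, whose spectrum lies in $[0,R]$ with $R=2\eta\Lambda^2$. On this interval, the Taylor polynomial of degree $D-1$ has error at most $R^D/D!\le(eR/D)^D$. So some $D=O(\Lambda^3)$ gives error at most $\varepsilon/4$.

Choose $r=O(\Lambda)$ with $4^{-r}\le\varepsilon/2$. Using (7) and $\|A^{-1/2}M^T\|=1$,
$$\|A^{1/2}(F_j-\widetilde F_j)\|\le2\cdot\varepsilon/4+4^{-r}\le\varepsilon.$$
Lemma 8 therefore supplies the admissible lengths needed in Section 4.2.

One application of $\widetilde F_j$ costs $O(\mu\Lambda^5)$, and we need $k\Lambda$ applications. Splitting the supports into components costs $O(\mu\Lambda^3)$. The total is $O(k\mu\Lambda^6)$, which proves Theorem 3 for networks. ∎

## 6. Proof of Theorem 1

Let $\rho_K$ be the mean of $\rho$ on an element $K$ of diameter $h_K$. The gradient of $u$ is constant on $K$. By shape regularity, $\int_K\rho|\nabla u|^2$ is therefore comparable, uniformly in $\rho$, to
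$$\rho_Kh_K^{d-2}\sum_{\{x,y\}\text{ vertices of }K}(u(x)-u(y))^2. \tag{8}$$
This is the usual comparison with a network; see [19]. In particular, (6) and (2) hold with other constants for the finite element matrix on any shape-regular mesh. To remove the dependence on $n$, we apply Theorem 2 on patches.

**Patches.** Tile $\mathbb R^d$ with cubes of side $mh$, and assign each element to the cube containing its barycentre. These cubes are much larger than the subdomains will be. Split the elements of each cube into components connected through shared vertices, and call these components *patches*. Each patch has at most $Cm^d$ vertices.

Let $\Gamma$ be the set of interior nodes that belong to more than one patch. Under a uniformly random shift of the tiling, a given node lies in $\Gamma$ with probability at most $C/m$. Each node belongs to at most $C$ patches. By Markov's inequality, at least half of the shifts satisfy
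$$\sum_P|\Gamma\cap P|\le Cn/m. \tag{9}$$
Fix such a shift. Let $P^\circ$ be the set of vertices of $P$ outside $\Gamma\cup\partial\Omega$. The sets $P^\circ$ are disjoint.

**Local splittings.** Summing (8) over a patch $P$ gives a network form comparable to $a_P(u)=\int_P\rho|\nabla u|^2$. If $P$ has vertices on $\partial\Omega$, merge them into $o$. Otherwise call $P$ *floating*. A floating patch contains a node of $\Gamma$, because the mesh is connected, and we take one such node as $o$.

Theorem 2 gives families $\mathcal F_P$, each of multiplicity at most $s=C\log^2m$. By (6), every $u$ can be written on $P$ as
$$u|_P=b_P+\sum_{\varphi\in\mathcal F_P}c_\varphi\varphi,\qquad\sum_{\varphi\in\mathcal F_P}a_P(c_\varphi\varphi)\le Ca_P(u). \tag{10}$$
Here $b_P$ is a constant, equal to zero unless $P$ is floating.

**Subdomains.** Call $\varphi\in\mathcal F_P$ *local* if its support lies in $P^\circ$ and has at most $m$ nodes. Extended by zero, a local function satisfies $a(\varphi)=a_P(\varphi)$. The subdomains are the supports of the local functions. This gives assertion 1.

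**Coarse space.** Take the following vectors:

- the nodal basis vectors of $\Gamma$;
- the indicator of $P^\circ$ for each floating patch $P$;
- the restriction to $P^\circ$ of each nonlocal $\varphi\in\mathcal F_P$.

They are nonnegative and have multiplicity at most $s+1$. At most $s\sum_P|\Gamma\cap P|$ of the functions $\varphi$ are nonzero somewhere on $\Gamma$. Of the others, at most $sn/m$ have more than $m$ nonzeros. By (9), we have listed at most $Csn/m$ vectors.

Cut each listed vector into as few disjointly supported pieces of at most $m$ nodes as possible. This increases the count by at most $(s+1)n/m$. Let $V_0$ be the span of the pieces. This gives assertion 2.

**Condition number.** Given $u$, take the coefficients from (10) and put
$$u_0=u-\sum_{\varphi\text{ local}}c_\varphi\varphi .$$
On $P^\circ$, the vector $u_0$ equals $b_P$ plus a combination of nonlocal functions. Its values on $\Gamma$ are covered by the nodal basis vectors. Hence $u_0\in V_0$.

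Summing (10) over the patches gives $\sum_{\rm local}a(c_\varphi\varphi)\le Ca(u)$. Lemma 5(ii) then gives $a(u_0)\le Cs\,a(u)$. By Lemma 5(i),
$$u^TB^{-1}u\le a(u_0)+\log^2m\sum_{\varphi\text{ local}}a(c_\varphi\varphi)\le C\log^2m\;a(u).$$
In the other direction, Lemma 5(ii) gives
$$B\preceq\big(1+(d+1)s/\log^2m\big)A^{-1}\preceq CA^{-1}.$$
This proves assertion 3. ∎

To finish Theorem 3, run the algorithm of Section 5 on each patch that has an interior node, with failure probability $\delta/(Cn)$. These networks have $O(n)$ edges in total, and each has $\Lambda=O(\log m)$. This gives the stated time. As in [1], the computation on one patch needs no coefficient information from its neighbours. ∎

## 7. Proof of Theorem 4

For parts (a)–(c), write $h=1/N$ and identify the interior nodes with $\{1,\dots,N-1\}^d$. Parts (a) and (b) use the same lemma.

**Lemma 9.** Let $A_\tau=A_0+\tau G$ with $A_0\succ0$ and $G\succeq0$. Let $X$ be a set of nodes such that restriction maps $\ker G$ onto $\mathbb R^X$. Call a subdomain $\omega$ *blind* if every $v\in\ker G$ supported in $\omega$ vanishes on $X$. Then, for all large $\tau$, every method (1) for $A_\tau$ with blind subdomains and $\dim V_0<|X|$ has $\kappa(BA_\tau)>\kappa_0$.

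*Proof.* The constants $C_1,C_2$ below depend only on $A_0$, $G$ and $X$.

On the vectors supported in a blind $\omega$, the equality $v^TGv=0$ implies $v|_X=0$. So $\sum_{x\in X}v(x)^2\le C_1v^TGv$ for these vectors. One constant serves for all of the finitely many blind sets. For $f$ supported in $X$, it follows that
$$f^TB_\omega f=\max_{v\ne0,\ \operatorname{supp}v\subset\omega}\frac{(f^Tv)^2}{v^TA_\tau v}\le\frac{C_1}\tau|f|^2 .$$
There is also $z\in\ker G$ that agrees with $f$ on $X$ and satisfies $z^TA_0z\le C_2|f|^2$. Testing with $z$ gives $f^TA_\tau^{-1}f\ge|f|^2/C_2$.

Merge repeated subdomains by adding their weights, so that at most $2^n$ remain. Normalize $\max_{j\ge1}\theta_j=1$, which gives $\lambda_{\max}(BA_\tau)\ge1$. Since $\dim V_0<|X|$, some $f\ne0$ supported in $X$ is Euclidean-orthogonal to $V_0$. Then $B_{V_0}f=0$, and hence $\lambda_{\min}(BA_\tau)\le2^nC_1C_2/\tau$. ∎

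### Proof of (a)

We find many disjoint channels, none of which is contained in a subdomain. Put
$$L=\lceil2^{d+1}(ms^{d-1})^{1/d}\rceil.$$
For small $c$, the hypothesis ensures $N\ge8$ and $L\le N/4$. Let $\Sigma$ be the set of nodes of the lattice path that starts at $0$ and takes $L$ positive steps in each coordinate direction in turn.

Let $X_j=\{x:x+\Sigma\subset\omega_j\}$. The projection of $X_j$ along the $i$th axis has at most $|\omega_j|/L$ points, because points with different projections give disjoint $i$th legs inside $\omega_j$. The Loomis–Whitney inequality [33] bounds $|X_j|^{d-1}$ by the product of the sizes of these $d$ projections. Therefore
$$\sum_j|X_j|\le\sum_j(|\omega_j|/L)^{d/(d-1)}\le sn\,(m/L^d)^{1/(d-1)}\le n/2^{d+1}.$$
So at least $n/2^{d+1}$ points of $\{1,\dots,\lfloor N/2\rfloor\}^d$ lie in no $X_j$. For each such point $x$, define the island $I_x=x+\Sigma+[0,1]^d$. It is a connected union of grid cubes, all of whose vertices are interior nodes.

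Let $\sigma(x)=\sum_ix_i$. Colour $x$ by $\sigma(x)$ modulo $dL+d+1$ and by its coordinates modulo $d+2$. There are at most $CL$ colours.

Distinct points of the same colour have disjoint islands. To see this, suppose $x,x'$ have the same colour and
$$x+y+z=x'+y'+z',\qquad y,y'\in\Sigma,\quad z,z'\in[0,1]^d.$$
Then $|\sigma(x)-\sigma(x')|\le dL+d$, so $\sigma(x)=\sigma(x')$. Since the path is monotone, $|y-y'|_1=|\sigma(y)-\sigma(y')|\le d$. Thus $|x-x'|_\infty\le d+1$, which forces $x=x'$.

Let $X$ be a largest colour class among our points, so that $|X|\ge cn/L$. Set $\rho=1+\tau$ on the islands of $X$ and $\rho=1$ elsewhere. Then $\ker G$ consists of the vectors that are constant on each island, and it restricts onto $\mathbb R^X$. Every $\omega_j$ misses a node of every island, so it is blind. Lemma 9 applies. ∎

### Proof of (b)

After a reflection if necessary, the triangles $\{(i,j),(i+1,j),(i,j+1)\}$ are elements. Put $L=\lceil\sqrt{m+2}\rceil$. A *block* is a translate of the node set
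$$\{(i-\lfloor j/2\rfloor,\ j):\ 1\le i\le L,\ 0\le j\le4L-4\}.$$
It fits in a square of $4L\times4L$ nodes, so we can place at least $cn/L^2$ disjoint blocks.

Let $v_j\in\mathbb R^L$ be the values of $v$ on row $j$ of a block. Impose the following relations between consecutive rows:
$$\begin{aligned}
j\text{ even:}\quad&v_{j+1}(i)=\tfrac12\big(v_j(i)+v_j(i+1)\big)\ \ (i<L),&&v_{j+1}(L)=v_j(L);\\
j\text{ odd:}\quad&v_{j+1}(i)=\tfrac12\big(v_j(i-1)+v_j(i)\big)\ \ (i>1),&&v_{j+1}(1)=v_j(1).
\end{aligned}$$
Each relation involves only the vertices of one triangle $K$ of the above form, namely the one whose top vertex appears on the left side. Each relation also holds for constants. It therefore reads $\xi_K\cdot\nabla v|_K=0$ for some vector $\xi_K$.

Take the coefficient $I+\tau\xi_K\xi_K^T$ on these triangles and $I$ elsewhere. Then $\ker G$ is the solution space of all the relations. It restricts onto $\mathbb R^X$, where $X$ is the union of the bottom rows of the blocks, and $|X|\ge cn/L$.

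For even $j$ we have $v_{j+2}=Tv_j$, where $T$ is a product of two nonnegative, nonsingular bidiagonal matrices. Thus $T$ is nonsingular, all its minors are nonnegative, and its first subdiagonal and superdiagonal are positive. By the Gantmacher–Krein theorem [32, Chapter II], these properties imply that all minors of $T^{L-1}$ are positive.

Consequently, if $z$ has exactly $k\ge1$ nonzero entries, then $T^{L-1}z$ has at most $k-1$ zero entries. The two vectors together have at least $L+1$ nonzeros.

Suppose $v\in\ker G$ and $v_0\ne0$ in some block. Apply the last observation to the $L-1$ disjoint pairs of rows $(2i,\,2i+2L-2)$, $0\le i\le L-2$. It shows that $v$ has at least $L^2-1>m$ nonzeros. Hence every subdomain with at most $m$ nodes is blind, and Lemma 9 applies. ∎

### Proof of (c)

Let $k=\dim V_0$. We may assume $k<n$ and $\max_{j\ge1}\theta_j=1$, so that $\lambda_{\max}(BA)\ge1$.

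A finite element function with at most $m$ nonzero nodal values has support of measure at most $Cmh^d$. The Faber–Krahn inequality gives $a(v)\ge cm^{-2/d}h^{d-2}|v|^2$ for such a function. Hence
$$\sum_{j\ge1}\theta_jB_{\omega_j}\preceq Csm^{2/d}h^{2-d}I.$$
The matrix $A$ is spectrally equivalent to $h^{d-2}$ times the grid Laplacian, so its $k+1$ smallest eigenvalues are at most $Ch^d(k+1)^{2/d}$. The span of the corresponding eigenvectors contains some $f\ne0$ orthogonal to $V_0$. Therefore
$$\lambda_{\min}(BA)\le\frac{f^TBf}{f^TA^{-1}f}\le Cs\Big(\frac{m(k+1)}n\Big)^{2/d}.\qquad∎$$

### Proof of (d)

Scale $\Phi$ so that $\kappa^{-1}A^{-1}\preceq\Phi\Phi^T\preceq A^{-1}$. Every column $\varphi$ then has $a(\varphi)\le1$. Put $Q=\pi(s+1)\sqrt{2s\kappa}$, and note that $Q\ge s+2$.

*Claim.* Suppose $j\le s$ given columns are nowhere zero on an interval $I$ of $k\ge Q$ nodes. Then some further column is nowhere zero on a subinterval of $I$ with at least $k/Q$ nodes.

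The first $s+1$ nonconstant eigenvectors of the Neumann Laplacian on $I$ have eigenvalues at most $(\pi(s+1)/k)^2$. Choose $f\ne0$ in their span, orthogonal to the $j$ given columns, and extend it by zero. Its entries sum to zero. As a test vector, continue $f|_I$ by constants on both sides and subtract a constant so that the result vanishes at $o$. This gives
$$f^TA^{-1}f\ge\frac{k^2}{\pi^2(s+1)^2}|f|^2 .$$

Let $k'$ be the length of the longest run of nonzeros in $I$ of any further column. If $k'=k$, the claim holds. Otherwise, each further column $\varphi$ has a zero within distance $k'$ of every node of $I$. Cauchy–Schwarz then gives $\sum_{x\in I}\varphi(x)^2\le2k'^2a(\varphi)\le2k'^2$. Thus
$$\kappa^{-1}f^TA^{-1}f\le\sum_\varphi(f^T\varphi)^2\le2k'^2\sum_\varphi\sum_{x\in\operatorname{supp}\varphi}f(x)^2\le2sk'^2|f|^2 .$$
So $k'\ge k/Q$, which proves the claim.

If $n\ge Q^{s+1}$, apply the claim $s+1$ times, starting from the whole path. We obtain a node at which $s+1$ columns are nonzero, a contradiction. ∎
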